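# Playing stochastic games with sublinear randomness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast the randomness needed for approximate equilibrium play can grow with the horizon $n$ of a finite stochastic game. For repeated games, which have a single state, Arthaud proved a 0–1 law: Nash equilibria need either $O(1)$ or $\Omega(n)$ entropy. We prove the following classification for every finite stochastic game, every set of players, and all but finitely many $\varepsilon>0$. The least entropy these players need in an $\varepsilon$-Nash equilibrium is
$$\Theta\big(n^{\alpha}(\log n)^{\beta_1}(\log\log n)^{\beta_2}\cdots\big),$$
a finite product with rational exponents. Every rational $\alpha\in[0,1]$ occurs in two-player zero-sum games, as do fractional powers of $\log n$ and $\log\log n$. One game with four states needs $\Theta(\sqrt{n\log n})$. Two gaps hold in all games: at an arbitrarily small cost in $\varepsilon$, entropy $o(\log n)$ can be reduced to $O(1)$, and entropy $o(n)$ to $O(n^{1-\delta})$. The results also hold for the number of fair random bits, and they extend to equilibria with prescribed payoffs.

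## 1 Introduction

This article asks how much private randomness it takes to play a long game in equilibrium. The standard model of a long interaction is Shapley's stochastic game [Sha53], in which actions determine both the current payoffs and the next state. Backward induction yields an equilibrium of the $n$-round game, but it may call for fresh coin tosses in every round.

Earlier work concerns games with one state. Neyman and Okada [NO99, NO00] showed that in a repeated zero-sum game, sublinear entropy is asymptotically worth no more than pure play. Budinich and Fortnow [BF11] and Hubáček, Naor and Ullman [HNU16] turned to equilibria, and found games in which the cost is linear and games in which it is constant. Arthaud [Art23] proved that these are the only two possibilities.

These results rest on the fact that a nearly deterministic round pays nearly the same as a deterministic one. A state removes this fact. In the Big Match [BF68], an action played with probability of order $1/n$ can end the game, and that threat disciplines the opponent throughout. The basic questions therefore have to be asked again.

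**Question 1.** Can a stochastic game require unbounded but sublinear randomness?

**Question 2.** Does the required randomness always have a definite order of growth, and which orders are possible?

**Question 3.** What changes if only some players are short of randomness, or if the payoffs are prescribed?

### 1.1 Our results

As is usual for stochastic games, we work with $\varepsilon$-Nash equilibria for a fixed $\varepsilon>0$.

**Theorem 1.1** (Informal version of Theorem 5.1). *Fix a finite stochastic game and a set $T$ of players. There is a finite list of functions*
$$1=f_0\prec f_1\prec\dots\prec f_r=n,$$
*each a product of rational powers of $n,\log n,\log\log n,\dots$, with the following property. For all but finitely many $\varepsilon>0$, the least entropy that $T$ needs in an $\varepsilon$-equilibrium of the $n$-round game is $\Theta(f_l(n))$ for some $l$. Moreover $f_1=\Omega(\log n)$, and $f_{r-1}=O(n^{1-\delta})$ for some $\delta>0$.*

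No assumption is made on the number of players, the payoffs or the transitions. The same list governs equilibria with prescribed payoffs. In particular, the asymptotically achievable payoffs can change only when the entropy budget crosses one of the $f_l$ (Corollary 5.4).

For repeated games the list is just $1,n$. This gives a 0–1 law for approximate equilibria and an arbitrary subset of players. For subsets and exact equilibria, [Art23] gives separate necessary and sufficient conditions.

**Two-player zero-sum games.** The intermediate orders already occur with two players and deterministic transitions.

**Theorem 1.2** (Informal version of Theorem 3.1). *For every rational $\alpha\in(0,1)$, there is a zero-sum game in which near-optimal play needs $\Theta(n^\alpha(\log n)^\beta)$ random bits, for an explicit $\beta\in(0,1)$. Other zero-sum games need $\Theta(\log n)$ and $\Theta\big(n^{3/5}(\log n)^{13/15}(\log\log n)^{1/15}\big)$.*

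Hence the possible exponents of $n$ are exactly the rationals in $[0,1]$. We do not determine which sequences of logarithmic exponents occur. We also make no claim about exact equilibria, or about the finitely many exceptional values of $\varepsilon$.

**Roadmap.** Section 2 sets up the model and relates entropy to random bits. Section 3 presents the zero-sum examples. Section 4 treats the punishment of one player by the others, and Section 5 treats equilibria of general games. The proofs are in the appendices.

### 1.2 Our techniques: putting a price on entropy

We first study punishments. In place of a budget, we charge the punishers a price $\mu$ per bit, in a game with discount rate $\lambda$. The resulting value is not semialgebraic, because entropy is not. However, a distribution at distance $d$ from a point mass has entropy of the same order as
$$\min_{t\ge1}\,(td+e^{-t}).$$
With $t$ and $e^{-t}$ treated as independent parameters, the value becomes semialgebraic. In logarithmic coordinates, a bounded continuous semialgebraic function is nearly constant deep inside each chamber of a rational hyperplane arrangement. The critical prices therefore solve a min–max problem whose terms are linear in $\log(1/\lambda)$, $t$ and $\log t$. Solving that problem produces the iterated logarithms.

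The second step shows that punishments account for all the growth.

**Proposition 1.3** (Informal version of Proposition 5.2). *An approximate equilibrium for one long horizon can be stretched to all sufficiently long horizons. The payoffs are nearly unchanged, the gains from deviating barely increase, and outside punishments the players in $T$ use $O(1)$ entropy.*

The stretched profile replays the original one round by round. Between these rounds it inserts long excursions that return to their starting state, during which the players in $T$ do not randomize.

### 1.3 Further related work

**Bounded entropy.** Gossner and Vieille [GV02] and Valizadeh and Gohari [VG19] extend the results of Neyman and Okada to biased and leaked sources, again in repeated games. We know of no earlier classification of entropy requirements in stochastic games.

**Other resources in stochastic games.** Hansen, Ibsen-Jensen and Koucký [HIK16] study the memory of near-optimal strategies. Hansen, Koucký and Miltersen [HKM09] study their patience, the inverse of the least positive probability used. Our examples resemble the games of [HKM09] in forcing a hierarchy of small probabilities. In ours the hierarchy comes from the entropy budget: without one, a fair coin in every round is optimal.

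**Methods.** Semialgebraic methods in stochastic games go back to Bewley and Kohlberg [BK76], and Bolte, Gaubert and Vigeral [BGV15] extended them to o-minimal structures. Lemma A.2 is an elementary relative of Alessandrini's theorem on logarithmic limit sets [Ale13]. We pass from discounting to finite horizons by Neyman's bounded variation argument [Ney03], made uniform in the price. Enforcing stationary play by statistical tests is standard [Sol99, Vie00]. To decide whom to punish we use a theorem of Alon, Gunby, He, Shmaya and Solan [AGHSS22].

## 2 Preliminaries

A stochastic game $\Gamma$ has players $A=\{1,\dots,m\}$ with $m\ge2$, a finite state set $Z$, an initial state $z_1$, and finite action sets $S_i$ with product $S$. Its payoffs are $u_i:Z\times S\to[0,1]$ and its transitions are $q(\cdot\mid z,s)\in\Delta(Z)$. Both extend multilinearly to mixed profiles $x\in\prod_i\Delta(S_i)$. We write $u=(u_i)_i$, and $\|\cdot\|$ is the maximum norm.

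The $n$-round game is denoted $\Gamma^n$. States and actions are public. A history of round $t$ is a sequence $h_t=(z_1,s_1,\dots,s_{t-1},z_t)$ whose transitions have positive probability. A strategy $\sigma_i$ maps histories to $\Delta(S_i)$. We set
$$\gamma_i(\sigma)=\mathbb E_\sigma\Big[\frac1n\sum_{t=1}^nu_i(z_t,s_t)\Big],\qquad \mathrm{br}_i(\sigma)=\max_{\tau_i}\gamma_i(\tau_i,\sigma_{-i}).$$
Throughout, $T\subseteq A$ is the set of players whose randomness is counted, and $H$ is Shannon entropy in bits.

**Definition 2.1** ([HNU16, Art23]). The *entropy* of $\sigma_j$ is the maximum of $\sum_{t\le n}H(\sigma_j(h_t))$ over all plays, on or off the equilibrium path. We write $H_T(\sigma)$ for the sum of these entropies over $j\in T$.

**Definition 2.2.** A *target* is a nonempty set $P\subseteq[0,1]^m$. The *error* of $\sigma$ is the larger of $\max_i(\mathrm{br}_i(\sigma)-\gamma_i(\sigma))$ and the distance from $\gamma(\sigma)$ to $P$. The *required entropy* is
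$$R(n,\varepsilon)=\inf\{H_T(\sigma):\sigma\text{ is a profile of }\Gamma^n\text{ with error at most }\varepsilon\}.$$

The default target is $[0,1]^m$. In that case $R(n,\varepsilon)=O(n)$, because $\Gamma^n$ has a Nash equilibrium. For other targets $R$ may be infinite.

**Definition 2.3.** A *scale of depth $k$* is a function $n^{\alpha}\prod_{j=1}^k(\ln^{(j)}n)^{\beta_j}$ with rational exponents, where $\ln^{(j)}$ is the $j$-fold logarithm. We write $f\prec g$ for $f=o(g)$, and $f\preceq g$ for $f=O(g)$.

Scales are totally ordered by $\preceq$. For fixed $\eta>0$, a scale satisfies $f(k)=\Theta(f(n))$ uniformly over $k\in[\eta n,n]$.

Let $x$ be a mixed profile of some or all of the players. Let $H_T(x)$ be the entropy of the joint action of those in $T$, and let $1-d(x)$ be the probability of their most likely joint action. Let $\hat x$ be the profile in which they play that action purely and the others play as in $x$. The total variation distance from $x$ to $\hat x$ is $d=d(x)$, and
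$$\max\{d,\ d\ln(1/d)\}\le H_T(x)\le O\big(d+d\ln(1/d)\big).\tag{1}$$
The lower bounds hold because every atom has mass at most $1-d$, and every atom other than the most likely one has mass at most $d$. The upper bound is Fano's inequality.

### 2.1 Computational model

A player *uses $b$ random bits* if they choose a pure strategy as a function of $b$ private fair bits. Let $R^{\rm bits}(n,\varepsilon)$ be the least total number of bits used by $T$ in a profile with error at most $\varepsilon$. The next proposition is proved in Appendix B.

**Proposition 2.4.** *For every $\eta>0$ there is $C$ such that, for all $n$ and $\varepsilon$,*
$$R^{\rm bits}(n,\varepsilon+\eta)\le C\,(R(n,\varepsilon)+1),\qquad R(n,\varepsilon+\eta)\le C\,R^{\rm bits}(n,\varepsilon).$$

Consequently Theorems 3.1 and 5.1 hold for $R^{\rm bits}$, with the same scales and thresholds.

## 3 Two-player zero-sum games

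In this section the players are Max and Min, and Max's payoffs are rescaled to $[-1,1]$. There are two absorbing states $\oplus$ and $\ominus$, in which Max receives $1$ and $-1$ per round.

A finite rooted tree with ordered children defines a *tree game*. Its other states are the nodes, where the payoff is $0$, and play starts at the root. At each node Min decides whether to *press*. Max simultaneously chooses one of three actions, and the next state is as follows.

| Max's action | Min does not press | Min presses |
|---|---|---|
| stall | first child (stay, at a leaf) | first child (stay, at a leaf) |
| run | parent ($\oplus$ at the root) | next sibling ($\ominus$ if there is none) |
| dare | $\ominus$ | $\oplus$ |

The value is $0$, since Max can always stall and Min can always toss a fair coin.

Here is the intuition for a root with one leaf, when Min has entropy $E$. At the root Min must toss a nearly fair coin, so she can afford only about $E$ visits there. At the leaf she must therefore press with probability about $1/E$, to stop Max from returning too often. But Max can stall at the leaf for the whole game, which costs her about $(n/E)\log E$ bits. The two costs balance at $E=\sqrt{n\log n}$.

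**Theorem 3.1.** *Let $T$ consist of Min or of both players. For each function $E$ below, there is a two-player zero-sum game with deterministic transitions such that $R(n,\varepsilon)=\Theta(E(n))$ for every sufficiently small $\varepsilon>0$.*

1. *$E=\ln n$.*
2. *$E=n^\alpha(\ln n)^{1-\alpha/K}$, where $\alpha\in(0,1)$ is any rational and $K$ is a positive integer determined by $\alpha$. For $\alpha=1/2$ we have $K=1$, and the game has four states.*
3. *$E=n^{3/5}(\ln n)^{13/15}(\ln\ln n)^{1/15}$.*

The proof is in Appendix C.

## 4 Punishments

In a repeated game, every sublinear budget leads to the same punishment level [NO99, Art23]. In a stochastic game there can be several levels, separated by finitely many scales. The proof is in Appendix D.

**Theorem 4.1.** *For every $\Gamma$ and $T$ there are scales $1=f_0\prec\dots\prec f_r=n$ of depth $|Z|$, and vectors $v_i^l\in[0,1]^Z$ for $i\in A$ and $0\le l<r$, with the following properties.*

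*First, $f_1\succeq\ln n$, and each $f_l$ with $l<r$ satisfies $n^\alpha\preceq f_l\preceq n^\alpha\ln n$ for a rational $\alpha\in[0,1)$. If $|Z|=1$, one can take $r=1$.*

*Second, for every $\eta>0$ there is $C$ such that, for all $n\ge C$, all $i$ and $l<r$, and every initial state $z$:*

- *(a) some $\sigma_{-i}$ with $H_T(\sigma_{-i})\le Cf_l(n)$ holds player $i$ to at most $v_i^l(z)+\eta$ in $\Gamma^n$;*
- *(b) against every $\sigma_{-i}$ with $H_T(\sigma_{-i})\le f_{l+1}(n)/C$, player $i$ can obtain at least $v_i^l(z)-\eta$.*

## 5 General case

**Theorem 5.1.** *Let $\Gamma$ be any finite stochastic game, let $T\subseteq A$, and let $f_0,\dots,f_r$ be the scales of Theorem 4.1. For every target there are thresholds $e_0\ge\dots\ge e_{r-1}\ge0$ such that, for each $l<r$,*
$$R(n,\varepsilon)=O(f_l(n))\ \text{ if }\varepsilon>e_l,\qquad R(n,\varepsilon)=\Omega(f_{l+1}(n))\ \text{ if }\varepsilon<e_l.$$
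*In particular, for the default target and every $\varepsilon>0$ that is not a threshold, $R(n,\varepsilon)+1=\Theta(f_l(n))$ for some $l\le r$.*

The theorem follows from the next proposition. Both are proved in Appendix E.

**Proposition 5.2.** *For $l<r$ and $\eta>0$ there are $\delta>0$ and $N_0$ with the following property. Let $\sigma$ be a profile of $\Gamma^N$ with $N\ge N_0$ and $H_T(\sigma)\le\delta f_{l+1}(N)$. Then for all large $n$ there is a profile $\sigma'$ of $\Gamma^n$ with*
$$H_T(\sigma')=O(f_l(n)),\qquad\|\gamma(\sigma')-\gamma(\sigma)\|\le\eta,\qquad \mathrm{br}_i(\sigma')\le\mathrm{br}_i(\sigma)+\eta\ \text{ for all }i.$$

**What remains of the 0–1 law.** If $\liminf_n R(n,\varepsilon)/f_{l+1}(n)=0$, then $\varepsilon\ge e_l$. Taking $l=0$ and $l=r-1$ gives two gaps.

**Corollary 5.3.** *Let $\varepsilon'>\varepsilon$. If $R(n,\varepsilon)=o(\log n)$ along some sequence of horizons, then $R(n,\varepsilon')=O(1)$. If $R(n,\varepsilon)=o(n)$ along some sequence of horizons, then $R(n,\varepsilon')=O(n^{1-\delta})$, where $\delta>0$ depends only on $\Gamma$.*

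By Theorem 3.1, no single $\delta$ works for all games.

**Asymptotically achievable payoffs.** Call $p$ *achievable with budget $g$* if there are $o(1)$-equilibria of the games $\Gamma^n$, with $H_T\le g(n)$, whose payoffs tend to $p$. If $f_l\prec g\prec f_{l+1}$, Theorem 5.1 shows that this happens exactly when the target $\{p\}$ has $e_l=0$.

**Corollary 5.4.** *All budgets $g$ with $f_l\prec g\prec f_{l+1}$ have the same set of achievable payoffs.*

## References

- [AGHSS22] N. Alon, B. Gunby, X. He, E. Shmaya, E. Solan. Identifying the deviator. arXiv:2203.03744.
- [Ale13] D. Alessandrini. Logarithmic limit sets of real semi-algebraic sets. *Adv. Geom.* 13, 2013.
- [Art23] F. Arthaud. Playing repeated games with sublinear randomness. arXiv, December 2023.
- [BF11] M. Budinich, L. Fortnow. Repeated matching pennies with limited randomness. *EC*, 2011.
- [BF68] D. Blackwell, T. S. Ferguson. The Big Match. *Ann. Math. Statist.* 39, 1968.
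- [BGV15] J. Bolte, S. Gaubert, G. Vigeral. Definable zero-sum stochastic games. *Math. Oper. Res.* 40, 2015.
- [BK76] T. Bewley, E. Kohlberg. The asymptotic theory of stochastic games. *Math. Oper. Res.* 1, 1976.
- [Dri98] L. van den Dries. *Tame Topology and O-minimal Structures.* Cambridge University Press, 1998.
- [GV02] O. Gossner, N. Vieille. How to play with a biased coin? *Games Econ. Behav.* 41, 2002.
- [HH97] T. S. Han, M. Hoshi. Interval algorithm for random number generation. *IEEE Trans. Inf. Theory* 43, 1997.
- [HIK16] K. A. Hansen, R. Ibsen-Jensen, M. Koucký. The Big Match in small space. arXiv:1604.07634.
- [HKM09] K. A. Hansen, M. Koucký, P. B. Miltersen. Winning concurrent reachability games requires doubly-exponential patience. *LICS*, 2009.
- [HNU16] P. Hubáček, M. Naor, J. Ullman. When can limited randomness be used in repeated games? *Theory Comput. Syst.* 59, 2016.
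- [Hof52] A. J. Hoffman. On approximate solutions of systems of linear inequalities. *J. Res. Nat. Bur. Standards* 49, 1952.
- [Ney03] A. Neyman. Stochastic games and nonexpansive maps. In *Stochastic Games and Applications*, Kluwer, 2003.
- [NO99] A. Neyman, D. Okada. Strategic entropy and complexity in repeated games. *Games Econ. Behav.* 29, 1999.
- [NO00] A. Neyman, D. Okada. Repeated games with bounded entropy. *Games Econ. Behav.* 30, 2000.
- [Sha53] L. S. Shapley. Stochastic games. *PNAS* 39, 1953.
- [Sol99] E. Solan. Three-player absorbing games. *Math. Oper. Res.* 24, 1999.
- [VG19] M. Valizadeh, A. Gohari. Playing games with bounded entropy. *Games Econ. Behav.* 115, 2019.
- [Vie00] N. Vieille. Two-player stochastic games I, II. *Israel J. Math.* 119, 2000.
- [Wil96] A. J. Wilkie. Model completeness results for expansions of the ordered field of real numbers by restricted Pfaffian functions and the exponential function. *J. Amer. Math. Soc.* 9, 1996.

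## A Technical lemmas

**Lemma A.1** (Known results).

1. [Hof52] *For every matrix $Q$ there is $C$ with the following property. If $\{y:Qy\ge b\}$ is nonempty, then any point that violates each inequality by at most $\Lambda$ lies within $C\Lambda$ of this set.*
2. [Wil96, Dri98] *Let $g(\lambda,K)$ be first-order definable in $(\mathbb R,+,\cdot,\exp)$ for $\lambda,K>0$. There is $J$ such that, for every $K$, the half-line splits into at most $J$ intervals on each of which $g(\cdot,K)$ is monotone.*

**Lemma A.2.** *Let $G:(0,\infty)^k\to[0,1]$ be continuous and semialgebraic, and put $F(y)=G(e^{-y_1},\dots,e^{-y_k})$. There is a finite set of rational linear hyperplanes, called walls, with the following property. In each chamber $\Omega$ of their complement, $F(y)$ tends to a limit $\xi_\Omega$ as the distance from $y$ to the walls tends to infinity.*

*Proof.* Some nonzero polynomial vanishes on the graph of $G$. Thus
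$$\sum_{\nu}e^{-\langle\nu,y\rangle}Q_\nu(F(y))=0$$
for finitely many $\nu\in\mathbb N^k$ and nonzero univariate polynomials $Q_\nu$. Take as walls the coordinate hyperplanes and the hyperplanes $\langle\nu-\nu',y\rangle=0$ for $\nu\ne\nu'$.

In a chamber $\Omega$, a single $\nu$ minimizes $\langle\nu,y\rangle$. Let $\Omega_\Lambda$ be the set of points of $\Omega$ at Euclidean distance at least $\Lambda$ from all walls. On this set, $|Q_\nu(F(y))|=O(e^{-\Lambda})$. The sets $\Omega_\Lambda$ are nonempty, convex and nested. Their images under $F$ are therefore nested intervals that shrink to one root of $Q_\nu$. ∎

**Lemma A.3.** *Consider finitely many functions*
$$\psi_j(L,t)=c_jL+\sum_{z\in Z}(a_{jz}\ln t_z-b_{jz}t_z),\qquad t\in[1,\infty)^Z,$$
*with rational coefficients and $a_{jz},b_{jz}\ge0$. Assume that some $j$ has $b_j=0$, and put $c=\max\{c_j:b_j=0\}$. Let $\Phi(L)=\inf_t\max_j\psi_j(L,t)$. Then there are rationals $\beta_k$ such that, as $L\to\infty$,*
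$$\Phi(L)=cL+\sum_{k=1}^{|Z|}\beta_k\ln^{(k)}L+O(1).$$
*Moreover, $cL\le\Phi(L)\le cL+\big(\max_j\sum_za_{jz}\big)\ln L+O(1)$.*

*Proof.* The bound $\Phi\ge cL$ is immediate. Choose $C_0$ so that, for large $L$, any term with $b_{jz}>0$ is below $cL$ whenever $t_z=C_0L$ and all coordinates are at most $C_0L$. Then capping the coordinates at $C_0L$ never increases the maximum. Setting them all equal to $C_0L$ gives the stated upper bound.

We prove the expansion by induction on $|Z|$, the case $Z=\emptyset$ being trivial. Call $Y\subseteq Z$ *admissible* if every $j$ with $c_j>c$ has $b_{jz}>0$ for some $z\in Y$. The set $Z$ is admissible. Let $J_Y$ consist of the $j$ with $c_j=c$ and $b_{jz}=0$ for all $z\in Y$, and put
$$\Phi_Y(L')=\inf_{t\in[1,\infty)^{Z\setminus Y}}\ \max_{j\in J_Y}\Big[L'\sum_{z\in Y}a_{jz}+\sum_{z\notin Y}(a_{jz}\ln t_z-b_{jz}t_z)\Big].$$
Since $J_Y$ contains an index with $b_j=0$, we have $\Phi_Y(L')\ge0$ for $L'\ge0$. We claim that
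$$\Phi(L)=cL+\min_{Y\text{ admissible}}\Phi_Y(\ln L)+O(1).$$

For the upper bound, set $t_z=C_0L$ on $Y$. Choose the other coordinates nearly optimal for $\Phi_Y(\ln L)$; by capping, they may be taken to be $O(\ln L)$. Every term outside $J_Y$ is then below $cL$. Every term in $J_Y$ is at most $cL+\Phi_Y(\ln L)+O(1)$.

For the lower bound, take $t$ within $1$ of optimal, and let $Y=\{z:t_z\ge\delta L\}$ for a small fixed $\delta>0$. If $Y$ were not admissible, some term with $c_j>c$ would be at least $(c_j-\delta\sum_zb_{jz})L$. This contradicts $\Phi\le cL+O(\ln L)$. The terms in $J_Y$ now give $\Phi\ge cL+\Phi_Y(\ln L)-O(1)$, which proves the claim.

The function $\Phi_\emptyset$ is constant, and the induction hypothesis applies to every other $\Phi_Y$. Among finitely many expansions of this form, one is eventually the smallest. ∎

Let $\hat X$ be the compact set of mixed profiles of all players with $d(x)=0$, under the total variation distance. For a finite measure $\pi$ on pairs $(z,x)$, write $\pi(z)$ for the mass of state $z$. The *imbalance* of $\pi$ is
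$$\sum_{z'}\Big|\pi(z')-\int q(z'\mid z,x)\,d\pi\Big|.$$
A *loop* $c$ is a set of states, each with a profile $x_z\in\hat X$, that is closed and irreducible for the chain $q(\cdot\mid z,x_z)$. Let $\pi_c$ be its stationary law on pairs $(z,x_z)$, and let $u(c)=\int u\,d\pi_c$.

**Lemma A.4.** *For every $\eta>0$ there is $\delta>0$ with the following property. If a measure $\pi$ on $Z\times\hat X$ has mass at most $1$ and imbalance at most $\delta$, then there is a finite, possibly empty, combination $\tilde\pi=\sum_c\beta_c\pi_c$ with $\beta_c>0$ such that:*

- *$\sum_z|\pi(z)-\tilde\pi(z)|\le\eta$ and $\|\int u\,d\pi-\int u\,d\tilde\pi\|\le\eta$;*
- *each $(z,x)\in\operatorname{supp}\tilde\pi$ has $x$ within $\eta$ of some $x'$ with $(z,x')\in\operatorname{supp}\pi$.*

*Proof.* Otherwise there are counterexamples $\pi^k$ whose imbalance tends to $0$ and which converge weakly to a measure $\pi^\infty$ of imbalance $0$. Apply Carathéodory's theorem at each state. This gives a measure $\tilde\pi$, supported on finitely many points of $\operatorname{supp}\pi^\infty$, with the same state masses and the same integrals of $u$ and $q$.

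To decompose $\tilde\pi$, choose one support point at each state of positive mass. Since the imbalance is $0$, these states are closed under the resulting chain, so they contain a loop. Subtract the largest possible multiple of its stationary law. The imbalance stays $0$ and the support shrinks, so repeating this step decomposes $\tilde\pi$ into loops.

Every point of $\operatorname{supp}\pi^\infty$ is a limit of support points of the $\pi^k$. Hence $\tilde\pi$ has the required properties for $\pi^k$ when $k$ is large, a contradiction. ∎

The last lemma and its proof are due to [AGHSS22]. We include the argument to cover random transitions.

**Lemma A.5.** *In a finite-horizon stochastic game, let $\mathcal B$ be a prefix-free set of histories with $\mathbb P_\sigma(\mathcal B)\le\delta$. One can assign a blamed player to each $h\in\mathcal B$ so that the following holds. For all $i$ and $\tau_i$, the probability under $(\tau_i,\sigma_{-i})$ of reaching $\mathcal B$ and blaming a player other than $i$ is at most $2m\sqrt\delta$.*

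*Proof.* First fix one randomized deviation $\tau_j$ for each player. Let $\mathbb P_j$ be the law of play when $j$ deviates, and $\mathbb P_{ij}$ the law when both $i$ and $j$ do. The probability of a history is a product of one factor per player and one for the transitions. Hence $\mathbb P_i(h)\mathbb P_j(h)=\mathbb P_\sigma(h)\mathbb P_{ij}(h)$ for $i\ne j$.

Blame a player who maximizes $\mathbb P_j(h)$. For $j\ne i$, the $\mathbb P_i$-probability of blaming $j$ is at most
$$\sum_{h\in\mathcal B}\sqrt{\mathbb P_\sigma(h)\mathbb P_{ij}(h)}\le\sqrt\delta.$$
By the minimax theorem, some randomized rule errs with probability at most $m\sqrt\delta$ against every $(i,\tau_i)$. Blaming the player that this rule is most likely to name at most doubles the error. ∎

## B Computational model proofs

The *truncation of $\sigma_j$ at $Q$* follows $\sigma_j$ while the running sum of $H(\sigma_j(h_t))$, current round included, is at most $Q$. Afterwards it plays purely. Its entropy is at most $Q$, and Markov's inequality gives the following.

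**Lemma B.1.** *If $\mathbb E\sum_tH(\sigma_j(h_t))\le B$ under some profile, then truncating $\sigma_j$ at $B/\eta$ changes the law of play by at most $\eta$ in total variation.*

*Proof of Proposition 2.4.* For a play, let $\rho$ be the product of the probabilities that $\sigma_j$ gave to the actions of player $j$. Against any strategies of the others,
$$\mathbb E[-\log_2\rho]=\mathbb E\sum_tH(\sigma_j(h_t)).$$

Suppose that $j$ uses $b$ bits, and let $\sigma_j$ be the equivalent behavior strategy. Then $\rho$ is the fraction of seeds consistent with the play, so $\rho\ge2^{-b}$ almost surely. By Lemma B.1, truncation at $b/\eta$ changes the law of play by at most $\eta$.

Conversely, suppose that $\sigma_j$ has entropy at most $B$, where $B>0$. Implement it by the interval algorithm [HH97]. Draw $U$ uniformly from $[0,1)$. In each round, split the current interval in the proportions $\sigma_j(h_t)$, and move to the half-open piece containing $U$.

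Fix pure strategies for the other players and for nature. The plays then correspond to disjoint intervals of length $\rho$. Those shorter than $2^{-B/\eta}$ have total length at most $\eta$, and there are at most $2^{B/\eta}$ others. Rounding $U$ down to $\lceil B/\eta+\log_2(1/\eta)\rceil$ bits therefore changes the play with probability at most $2\eta$.

Both replacements work against all strategies of the others. Applying either one to each $j\in T$ changes the error by at most $4m\eta$. Rescaling $\eta$ completes the proof. ∎

## C Two-player zero-sum games proofs

Let $\varphi$ be the binary entropy function. In all the games below, Max gets exactly $0$ by always stalling, and Min holds him to $O(1/n)$ by always tossing a fair coin.

A strategy of Min that holds Max to $\varepsilon$ therefore forms an $\varepsilon$-equilibrium with always stalling. Conversely, Min's strategy in any $\varepsilon$-equilibrium holds Max to $2\varepsilon+O(1/n)$. To obtain $R(n,\varepsilon)=\Theta(E)$ for $0<\varepsilon<1/10$, it suffices to prove two statements for large $n$:

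- **(U)** For each $\varepsilon>0$, Min can hold Max to $\varepsilon$ with entropy $O(E)$.
- **(L)** For some $c>0$, Max can get $1/5$ against every strategy with entropy at most $cE$.

**Lemma C.1.** *In a tree game, assign to each node $v$ a number $y_v=y_v(n)\in(0,1]$, with $y_{\rm root}=1$. Put $N_v=n$ at leaves, and $N_v=\prod_{v'\text{ child of }v}1/y_{v'}$ at other nodes. Suppose that $N_v\,\varphi(y_v/2)=\Theta(E(n))$ for all $v$, and that $N_{\mathrm{parent}(v)}\le N_v$ for large $n$. Then (U) and (L) hold.*

*Proof.* On every play, the number of runs at a non-root node is at most the number of stalls at its parent. Also, $1\le N_v\le n$.

For (U), let Min press with probability $y_v/2$ at $v$. Every action of Max leads to $\ominus$ with at least the probability that it leads to $\oplus$, so he gets at most $0$.

Consider a stall at an internal node $v$. Play can return to $v$ only through a run at a child of $v$ that meets no press, and there is at most one run per child. So with conditional probability at least $\prod_{v'}(y_{v'}/2)=\Omega(1/N_v)$, play never returns. The expected number of stalls at $v$ is thus $O(N_v)$, and the same holds trivially at leaves.

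The expected number of rounds at $v$ is then $O(N_v+N_{\mathrm{parent}(v)})=O(N_v)$. Hence Min's expected entropy is $O(E)$ against every strategy, and Lemma B.1 gives (U).

For (L), let $x$ be Min's probability of pressing at the current history, which ends at $v$. Max dares if $x\ge3/4$, runs if $x\le y_v/4$, and stalls otherwise. Each stall at $v$ uses entropy at least $\varphi(y_v/4)\ge\varphi(y_v/2)/2$. So every play has at most $O(c)N_v$ stalls at $v$. It follows that play is absorbed within $O(c)n+2\le n/2$ rounds, when $c$ is small.

Say that Max is *caught* if a run at a non-root node leads to $\ominus$. After a stall at $v$, he is caught at the last child of $v$ before returning to $v$ only if his runs at all its children meet a press. This has probability at most $1/N_v$. By a union bound over stalls, he is caught with probability $O(c)$.

Otherwise play ends with a dare or a run at the root. Either has expected absorbing payoff at least $1/2$, received for at least $n/2$ rounds. Max therefore gets at least $1/4-O(c)$. ∎

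*Proof of Theorem 3.1.*

**Part 1.** Take one non-absorbing state, in which Max may stall, dare, or *grab*. Stalling and daring are as at a leaf. A grab that meets no press pays $1$ and leaves the state unchanged. A grab that meets a press pays $0$ and leads to $\ominus$.

For (U), Min presses with probability $1/(\varepsilon n)$ in each round. Her entropy is $O(\ln n)$. The expected number of successful grabs is at most $\varepsilon n$, and daring does not pay.

For (L), Max dares if $x\ge3/4$, grabs if $x\le1/(10n)$, and stalls otherwise. He stalls at most $c\ln n/\varphi(1/(10n))\le10cn$ times. With probability at least $9/10$, no grab meets a press. Each successful grab pays $1$, and each round after a dare pays at least $1/2$ in expectation. His payoff is thus at least
$$\tfrac9{20}\big(1-10c-\tfrac1n\big)-\tfrac1{10},$$
which exceeds $1/5$ for small $c$.

**Part 2.** We use the Engel expansion of $a_0=1/\alpha-1$. While $a_i>0$, put $k_i=\lceil1/a_i\rceil$ and $a_{i+1}=k_ia_i-1\in[0,a_i)$. The $a_i$ have a common denominator, so $a_D=0$ for some $D\ge1$.

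Take the tree of height $D$ in which each node of height $i+1$ has $k_i$ children of height $i$. Set
$$K=k_0\cdots k_{D-1},\qquad\zeta=(\ln n)^{-1/K},\qquad B=(\zeta n)^\alpha.$$
At height $i<D$, set $y_i=\zeta^{k_0\cdots k_{i-1}}B^{-a_i}$, with the empty product equal to $1$.

Then $y_0=B/n$, and $N_iy_i=B$ for all $i<D$. At the root, $N_D=B\ln n$. For $i<D$ we have $\varphi(y_i/2)=\Theta(y_i\ln n)$. Finally, $N_i=B^{1+a_i+o(1)}$ decreases with $i$. Lemma C.1 applies with
$$E=B\ln n=n^\alpha(\ln n)^{1-\alpha/K}.$$
For $\alpha=1/2$ we get $D=K=1$, and the tree has two nodes.

**Part 3.** A node of type $p$ has two leaves as children. A node of type $b$ has three children of type $p$. The root has three children: a leaf, a node of type $p$, and a node of type $b$. Define $\zeta$ by $\zeta^9=\ln\ln n/(\ln n)^2$, and put $B=(\zeta n)^{3/5}$. Use the following values.

| node | $y_v$ | $N_v$ |
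|---|---|---|
| leaf | $\zeta B^{-2/3}=B/n$ | $n$ |
| $p$ | $\zeta^2B^{-1/3}$ | $\zeta^{-2}B^{4/3}$ |
| $b$ | $(\zeta^3\ln n)^{-1}$ | $\zeta^{-6}B$ |
| root | $1$ | $B\ln n$ |

For large $n$, the numbers $N_v$ decrease down the table. Since $y_b=(\ln n\,\ln\ln n)^{-1/3}$, we have $\varphi(y_b/2)=\Theta(y_b\ln\ln n)$. Thus $N_v\varphi(y_v/2)=\Theta(B\ln n)$ in all four rows, and $B\ln n$ is the stated function. ∎

## D Punishments proofs

We prove Theorem 4.1. Fix the punished player $i$. Below, $x$ is a mixed profile of the other players and $a\in S_i$. For $g\in\mathbb R^Z$ put
$$Dg(z,x,a)=\sum_{z'}q(z'\mid z,x,a)g(z')-g(z).$$
Let $\lambda>0$, and let $c_z(x)\ge0$ be bounded lower semicontinuous costs that vanish when $d(x)=0$. Consider the equation
$$\lambda g(z)=\min_x\max_a\big[\lambda u_i(z,x,a)+c_z(x)+Dg(z,x,a)\big].\tag{2}$$
After adding $g(z)$ and dividing by $1+\lambda$, this is the fixed point equation of a monotone contraction that preserves $[0,1]^Z$. So it has a unique solution, which lies in $[0,1]^Z$ and increases with the costs. Any $g$ satisfying (2) with $\ge$ in place of equality is at least that solution. We call this the *comparison principle*.

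We name the solution for three choices of cost:

- $w(\lambda,\mu)$ for $c_z=\mu H_T(x)$;
- $W(\lambda,p,p')$ for $c_z=(p_zd(x)+p'_z)\mathbf 1_{d(x)>0}$;
- $W^0(\lambda,\mu)$ for $c_z=\mu\mathbf 1_{d(x)>0}$.

All three are continuous in their positive parameters. The last two are semialgebraic by Tarski–Seidenberg, and the first is definable in $(\mathbb R,+,\cdot,\exp)$.

### D.1 Critical prices

For $t\in[1,\infty)^Z$, let $W_t(\lambda,\mu)=W(\lambda,(\mu t_z)_z,(\mu e^{-t_z})_z)$.

For $0<d<1$, the quantity $td+e^{-t}$ is at least $d+d\ln(1/d)$ for every real $t$. It is at most twice that when $t=1+\ln(1/d)$. By (1), there is therefore a constant $\kappa\ge1$ such that, for all $\lambda$ and $\mu$,
$$w(\lambda,\mu/\kappa)\le W_t(\lambda,\mu)\ \text{ for all }t,\qquad W_t(\lambda,\mu)\le w(\lambda,\kappa\mu)\ \text{ for some }t.\tag{3}$$
For the second inequality, adapt $t_z$ to a minimizer in the equation for $w(\lambda,\kappa\mu)$ at $z$, and use the comparison principle.

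Fix a state $z_*$. For $y=(y_0,y')\in\mathbb R\times\mathbb R^{2|Z|}$, let $F(y)=W(e^{-y_0},e^{-y'})(z_*)$. This function is nonincreasing in $y'$. Apply Lemma A.2, and keep the chambers lying in $\{y_0>0\}$. For a real number $\xi$ different from all the limits $\xi_\Omega$, let
$$U_\xi=\bigcup_{\Omega:\ \xi_\Omega<\xi}\Big(\overline\Omega+\{0\}\times\mathbb R_+^{2|Z|}\Big).$$
There are only finitely many distinct sets $U_\xi$. Write $\mathbf e=(0,1,\dots,1)$.

**Lemma D.1.** *There is $\Lambda$, depending on $\xi$, such that for $y_0\ge\Lambda$,*
$$F(y)\le\xi\ \Rightarrow\ y+\Lambda\mathbf e\in U_\xi,\qquad y\in U_\xi\ \Rightarrow\ F(y+\Lambda\mathbf e)<\xi.$$

*Proof.* Choose $\Lambda_0$ so that, on each set $\Omega_{\Lambda_0}$ from Lemma A.2, $F$ lies strictly on the same side of $\xi$ as $\xi_\Omega$.

Suppose that $F(y)\le\xi$, and consider the cube $y+\{0\}\times[0,\Lambda]^{2|Z|}$. Its points within $\Lambda_0$ of a wall other than $y_0=0$ have volume $O(\Lambda^{2|Z|-1})$. So for large $\Lambda$ the cube meets some $\Omega_{\Lambda_0}$. By monotonicity $F\le\xi$ on the cube, so $\xi_\Omega<\xi$. This gives the first implication.

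Suppose that $y\in U_\xi$. Then $y\ge\bar y$ for some $\bar y\in\overline\Omega$ with $\bar y_0=y_0$ and $\xi_\Omega<\xi$. Since $\Omega$ is an open cone, the slice of $\Omega_{\Lambda_0}$ at height $y_0$ is nonempty when $y_0$ is large. The point $\bar y$ violates the inequalities of this slice by at most $\Lambda_0$. By Lemma A.1(1), the slice contains a point $\tilde y$ at bounded distance from $\bar y$. For large $\Lambda$ we have $y+\Lambda\mathbf e\ge\tilde y$, so $F(y+\Lambda\mathbf e)\le F(\tilde y)<\xi$. ∎

Each piece of $U_\xi$ is a rational polyhedral cone that is upward closed in $y'$. Within $\{y_0>0\}$, it is given by finitely many inequalities $\langle(a_j,b_j),y'\rangle\ge c_jy_0$. Here the vectors $(a_j,b_j)$ are rational and nonnegative, and we normalize their entries to sum to $1$.

The value $W_t(e^{-L},e^{-M})(z_*)$ equals $F$ at the point
$$\big(L,\ (M-\ln t_z)_z,\ (M+t_z)_z\big).$$
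This point lies in a given piece exactly when $M\ge\max_j\psi_j(L,t)$, with $\psi_j$ as in Lemma A.3. Define
$$M_\xi(L)=\min_{\text{pieces}}\ \inf_t\ \max\big\{0,\ \max_j\psi_j(L,t)\big\},$$
with $M_\xi=\infty$ if $U_\xi$ is empty. By (3) and Lemma D.1, there is $C$ such that, for large $L$ and all $M\ge0$,
$$w(e^{-L},e^{-M})(z_*)\ \begin{cases}<\xi&\text{if }M\ge M_\xi(L)+C,\\ >\xi&\text{if }M\le M_\xi(L)-C.\end{cases}\tag{4}$$

Lemma A.3 applies to each piece, with the zero function included among the terms. Hence, when it is finite, $e^{M_\xi(\ln n)}=\Theta(f(n))$ for a scale $f$ of depth $|Z|$. Since $\sum_za_{jz}\le1$, this scale satisfies $n^\alpha\preceq f\preceq n^\alpha\ln n$ for a rational $\alpha\ge0$. If $f\prec n$, then $\alpha<1$.

Collect these scales over all $i$, $z_*$ and $\xi$. Keep those strictly between $1$ and $n$, add $1$ and $n$, and list them as $f_0\prec\dots\prec f_r$. Say that a function of $(n,B)$ *converges in window $l$* if it converges uniformly, as $C\to\infty$, on the set
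$$n\ge C,\qquad Cf_l(n)\le B\le f_{l+1}(n)/C.$$
By (4), for all but finitely many $\xi$, the number $w(1/n,1/B)(z_*)$ is eventually on one fixed side of $\xi$ in window $l$. Therefore $w(1/n,1/B)$ converges in window $l$. Call its limit $v_i^l$.

### D.2 No critical scale below the logarithm

Apply Lemma A.2 to $W^0$. For some $\gamma\in(0,1)$, the sector $0<y_1<\gamma y_0$ meets no wall, for any player or state. So $W^0(1/n,1/B)$ tends to a vector $v_i^*$ as $B\to\infty$, uniformly subject to $B\le n^{\gamma/2}$.

Now let $B\le(\gamma/8)\ln n$. If $0<d(x)\le n^{-\gamma/4}$, then (1) gives $H_T(x)/B\ge2d(x)$. Replacing $x$ by $\hat x$ saves this cost, and changes the other terms of (2) by at most $2d(x)$.

The minimizers for $w(1/n,1/B)$ can thus be chosen with $d=0$ or $d>n^{-\gamma/4}$. In the second case their cost is at least $d/B\ge n^{-\gamma/2}$. The comparison principle gives
$$W^0(1/n,n^{-\gamma/2})\le w(1/n,1/B)\le W^0(1/n,|S|/B).$$

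Both bounds tend to $v_i^*$ as $B\to\infty$. Hence $v_i^l=v_i^*$ whenever $f_l\prec\ln n$. Since $w$ is monotone in the price, we may merge these windows and still have convergence. After renumbering, $f_1\succeq\ln n$.

If $|Z|=1$, then $w(1/n,1/B)=\min_x\max_a[u_i+(n/B)H_T(x)]$. This converges as $n/B\to\infty$, so a single window suffices.

### D.3 From prices to budgets

For $K>0$, let
$$V_n=\min_{\sigma_{-i}}\max_{\tau_i}\ \mathbb E\sum_{t\le n}\big(u_i(z_t,s_t)+KH_T(\sigma_{-i}(h_t))\big),$$
viewed as a function of the initial state. Then $0\le V_n\le n$. Backward induction gives $V_n=\Psi^n(0)$, where
$$\Psi g(z)=\min_x\max_a\Big[u_i(z,x,a)+KH_T(x)+\sum_{z'}q(z'\mid z,x,a)g(z')\Big].$$

**Lemma D.2.** *With $K=n/B$, the vector $V_n/n$ converges to $v_i^l$ in window $l$.*

*Proof.* Put $w_k=w(1/k,K/k)$. Equation (2) says that $\Psi(kw_k)=(k+1)w_k$. Since $\Psi$ is nonexpansive,
$$\|V_{k+1}-(k+1)w_{k+1}\|\le\|V_k-kw_k\|+(k+1)\|w_k-w_{k+1}\|.$$
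Summing gives
$$\|V_n/n-w_n\|\le\frac1n+\sum_{k<n}\frac{k+1}n\|w_k-w_{k+1}\|.$$

By Lemma A.1(2), the variation of $k\mapsto w_k$ on any range is at most a constant times its oscillation there. The constant does not depend on $K$.

Fix $\eta>0$. The terms with $k<\eta n$ contribute $O(\eta+1/n)$. For $k\in[\eta n,n]$ we have $w_k=w(1/k,1/B_k)$ with $B_k=Bk/n$. Scales change by bounded factors on this range, so these $w_k$ converge uniformly to $v_i^l$ in window $l$. Their contribution therefore tends to $0$. As $\eta$ is arbitrary, the lemma follows. ∎

To prove (a), take $B=Cf_l(n)$ with $C$ large, and take $\sigma_{-i}$ optimal for $V_n$. For large $n$, against every $\tau_i$, player $i$ gets at most $v_i^l(z)+\eta$. The expected entropy used is at most $n/K=B$. Truncate each member of $T\setminus\{i\}$ at $B/\eta$. By Lemma B.1, this raises the payoff of $i$ by at most $m\eta$.

To prove (b), take $B=f_{l+1}(n)/C$. If $H_T(\sigma_{-i})\le\eta B$, then player $i$ can get at least $V_n(z)/n-\eta\ge v_i^l(z)-2\eta$.

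Rescaling $\eta$ and $C$ completes the proof of Theorem 4.1. ∎

## E General case proofs

### E.1 Proof of Proposition 5.2

We prove the proposition with $O(\eta)$ in place of $\eta$, for small $\eta$. Constants in error terms depend only on $\Gamma$. Write $v_i=v_i^l$.

Let $\delta_1$ be given by Lemma A.4 for accuracy $\eta^4$, and fix an integer $L\ge4/\delta_1$. We then take $\delta$ small, then $N$ large, and finally $n$ large. In particular, $L\le\eta N/3$ and $H_T(\sigma)\le\delta N$.

**Continuation values.** Let $h$ be a history of round $t\le N+1$ of $\Gamma^N$, with last state $z$. Define:

- $G_i(h)$, the total past payoff of $i$, divided by $N$;
- $\rho(h)=(N+1-t)/N$, the fraction of the game that remains;
- $Y_i(h)$, the payoff of $i$ over the whole game if $i$ best responds to $\sigma_{-i}$ from $h$ onward.

Then $Y_i(h_1)=\mathrm{br}_i(\sigma)$. Under any $(\tau_i,\sigma_{-i})$, the process $Y_i(h_t)$ is a supermartingale in $[0,1]$. At every history,
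$$Y_i(h)\ge G_i(h)+\rho(h)v_i(z)-\eta.\tag{5}$$
This is trivial if $\rho(h)\le\eta$. Otherwise at least $\eta N$ rounds remain, and the continuation of $\sigma_{-i}$ has entropy at most $\delta f_{l+1}(N)$. So (5) follows from Theorem 4.1(b).

**Good histories.** Cut the $N$ rounds into blocks of length $L$, the last possibly shorter. Let $h^\circ$ be the prefix of $h$ at the start of its block. Call $h$ *good* if
$$\|Y(h)-Y(h^\circ)\|\le\eta\quad\text{and}\quad d(\sigma(h))\le\eta.$$
For a history $b$ that starts a block, let $\mathbb E_b$ denote expectation when $\sigma$ is played from $b$. Put
$$\kappa_b=\frac1L\,\mathbb E_b\sum_{t\in\text{block}}\big(\mathbf 1_{h_t\text{ not good}}+d(\sigma(h_t))\big).$$

A supermartingale $X_t$ in $[0,1]$ satisfies $\mathbb E\sum_t(X_{t+1}-X_t)^2\le3$. This follows from the identity
$$(X_{t+1}-X_t)^2=X_{t+1}^2-X_t^2+2X_t(X_t-X_{t+1}).$$
A block in which $Y_i$ moves by more than $\eta$ contributes at least $\eta^2/L$ to that sum. Also $\sum_td(\sigma(h_t))\le\delta N$ on every play, by (1). Summing over the blocks of a play,
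$$\mathbb E_\sigma\sum_bL\kappa_b\le\frac{3mL^2}{\eta^2}+\frac{2\delta N}{\eta}\le\eta^4\delta_1N,\tag{6}$$
by the choice of $\delta$ and $N$.

**Loops for each block.** Define a measure $\pi_b$ on $Z\times\hat X$ as follows. Its mass at $(z,x)$ is $1/L$ times the $\mathbb E_b$-expected number of good histories $h$ in the block with last state $z$ and $\widehat{\sigma(h)}=x$.

If all histories were counted and profiles were not rounded, the imbalance would telescope to at most $2/L$. Hence $\pi_b$ has imbalance at most $2/L+2\kappa_b$.

If $\kappa_b\le\delta_1/4$, let $\tilde\pi_b=\sum_c\beta_c\pi_c$ be given by Lemma A.4. Otherwise let $\tilde\pi_b=0$.

Call a history $h$ with last state $z$ *active* if it is good and $\tilde\pi_{h^\circ}(z)>0$. For an active history, put
$$\chi(h)=1,\qquad\omega_c(h)=\frac{\beta_c\pi_c(z)}{\tilde\pi_{h^\circ}(z)},\qquad\bar u(h)=\sum_c\omega_c(h)u(c).$$
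The weights $\omega_c(h)$ sum to $1$. For other histories put $\chi(h)=0$ and $\bar u(h)=0$.

**The alarm.** Define the discrepancy
$$\Delta_t=\big(\chi(h_t)-1,\ \bar u(h_t)-u(z_t,s_t)\big)\in[-1,1]^{m+1}.$$
The *alarm* rings at the first history $h_t$, with $t\le N+1$, at which $\|\sum_{t'<t}\Delta_{t'}\|>\eta N$. We show that
$$\mathbb P_\sigma(\text{the alarm rings})\le\eta^2.\tag{7}$$

On good histories of the block starting at $b$, the quantities $\chi$ and $\bar u$ are functions $\chi_b(z)$ and $\bar u_b(z)$ of the last state. Put $\phi_b(z,x)=(\chi_b(z)-1,\ \bar u_b(z)-u(z,x))$. The definition of the weights gives $\int\phi_b\,d\tilde\pi_b=0$. Moreover,
$$\frac1L\,\mathbb E_b\sum_{t\in\text{block}}\Delta_t=\int\phi_b\,d\pi_b+O(\kappa_b).$$
If $\kappa_b\le\delta_1/4$, the right side is $O(\eta^4+\kappa_b)$ by Lemma A.4. Otherwise the left side has norm at most $1\le4\kappa_b/\delta_1$.

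By (6), the norms of the conditional means of the block sums add up to $O(\eta^4N)$ in expectation. Their total thus exceeds $\eta N/3$ with probability $O(\eta^3)$.

The centered block sums form a martingale with variance $O(LN)$. By Kolmogorov's inequality, its norm ever exceeds $\eta N/3$ with probability $O(L/(\eta^2N))$. A partial block contributes at most $L\le\eta N/3$. This proves (7).

Use Lemma A.5 to assign a blamed player to each history at which the alarm rings.

**Excursions.** Put $M=n/(N+1)$. The *excursion* of an active history $h$ starts at its last state $z$ and goes through the loops with $\omega_c(h)>0$ in a fixed order. Each such loop contains $z$. It is played for $\lfloor\omega_c(h)M\rfloor$ rounds, and then until the state is again $z$.

An excursion can be unsuccessful in two ways.

- It is *aborted* as soon as a player takes an action outside the support prescribed for them. That player is blamed, with ties broken arbitrarily.
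- If not aborted, it *fails* when it is unfinished after $\lceil M+n^{2/3}\rceil$ rounds. It also fails if it finishes with its length more than $n^{2/3}$ from $M$, or with its total payoff vector more than $n^{2/3}$ from $M\bar u(h)$.

In a finite irreducible chain, the total payoff over $k$ rounds differs from $k$ times the stationary mean by $O(\sqrt k)$ in $L^2$, and hitting times have finite mean. So if everyone complies, an excursion fails with probability $o(1)$ as $n\to\infty$. This is uniform over the finitely many histories $h$. Use Lemma A.5 to assign blame for failures.

**The profile $\sigma'$.** The players maintain a simulated history $h_t$ of $\Gamma^N$, whose last state is the real state at the start of step $t$. Step $t=1,2,\dots$ proceeds as follows.

1. If the alarm rings at $h_t$, or if $t=N+1$, stop the simulation.
2. If $h_t$ is active, play its excursion. If the excursion is aborted or fails, stop the simulation.
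3. Play one round of $\sigma(h_t)$, and append its outcome to $h_t$.

The simulation always stops with at least $M-o(n)$ real rounds left. If a player $j$ has been blamed, the others spend these rounds on the punishment of $j$ from Theorem 4.1(a), and $j$ plays a fixed action. If nobody has been blamed, everyone plays a fixed action.

The players in $T$ do not randomize in excursions. On any play, they randomize in at most $N$ simulated rounds and in one punishment. Since $N$ is fixed, $H_T(\sigma')=O(f_l(n))$.

**Payoffs.** Let $\theta$ be the step at which the simulation stops. All excursions before step $\theta$ succeeded, and $\|\sum_{t<\theta}\Delta_t\|\le\eta N+1$. Hence, on every play, when the simulation stops,
$$\frac{\text{payoff collected by }i}{n}=G_i(h_\theta)+O(\eta),\qquad\frac{\text{rounds left}}{n}=\rho(h_\theta)+O(\eta).\tag{8}$$

Under $\sigma'$, the simulated history follows $\sigma$. By (7), with probability at least $1-\eta^2-o(1)$ it reaches step $N+1$ and nobody is blamed. So $\|\gamma(\sigma')-\gamma(\sigma)\|=O(\eta)$.

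**Deviations.** Let player $i$ use any pure strategy against $\sigma'_{-i}$. In simulated rounds, the others use only the simulated history. Player $i$ could therefore reproduce this process in $\Gamma^N$ by generating the excursions privately. Up to step $\theta$, the simulated history is distributed as under some randomized deviation from $\sigma$.

Two facts follow. By optional stopping,
$$\mathbb E\,Y_i(h_\theta)\le\mathrm{br}_i(\sigma).\tag{9}$$
By Lemma A.5, applied to the alarm and to each of the at most $N$ excursions, a player other than $i$ is blamed with probability at most $2m\eta+o(1)$.

Now condition on the real history at the moment the simulation stops. For an aborted excursion, condition just before the round in which $i$ leaves the support. Suppose that no other player is blamed. We show that the conditional payoff of $i$ is at most $Y_i(h_\theta)+O(\eta)$.

*Nobody is blamed.* Then $\theta=N+1$ and $Y_i(h_\theta)=G_i(h_\theta)$. The bound follows from (8).

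*The alarm blames $i$.* By (8) and Theorem 4.1(a), the payoff is at most $G_i(h_\theta)+\rho(h_\theta)v_i(z_\theta)+O(\eta)$. The bound follows from (5).

*An excursion is unsuccessful.* Up to the moment on which we condition, all actions in this excursion were in their supports. So the current state $z$ lies in one of its loops, with prescribed profile $x$.

By Lemma A.4, there is a good history $h'$ with last state $z$, with $(h')^\circ=h_\theta^\circ$, and with $\sigma(h')$ within $2\eta$ of $x$. Both $h'$ and $h_\theta$ are good, so
$$Y_i(h')\le Y_i(h_\theta)+2\eta.$$
Their values of $G_i$, and their values of $\rho$, differ by at most $L/N\le\eta$.

If the excursion fails at $z$, the payoff is at most $G_i(h_\theta)+\rho(h_\theta)v_i(z)+O(\eta)$. By (5) at $h'$, this is at most $Y_i(h')+O(\eta)$.

If player $i$ aborts it by playing $a$, the payoff is at most
$$G_i(h_\theta)+\rho(h_\theta)\sum_{z'}q(z'\mid z,a,x_{-i})\,v_i(z')+O(\eta).$$
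In $\Gamma^N$, player $i$ can play $a$ at $h'$ and best respond afterwards. Applying (5) at the successors of $h'$ shows that the displayed quantity is at most $Y_i(h')+O(\eta)$.

This proves the bound in every case. With (9), it gives $\mathrm{br}_i(\sigma')\le\mathrm{br}_i(\sigma)+O(\eta)$. ∎

### E.2 Proof of Theorem 5.1

Fix the target. For $l<r$, define
$$e_l=\lim_{\delta\downarrow0}\ \liminf_{N\to\infty}\ \inf\{\text{error of }\sigma:\ \sigma\text{ a profile of }\Gamma^N,\ H_T(\sigma)\le\delta f_{l+1}(N)\}.$$
The inner quantity can only increase as $\delta$ decreases, so the limit exists. Since the scales increase with $l$, we have $e_0\ge\dots\ge e_{r-1}\ge0$.

Suppose that $\varepsilon<e_l$. Then for some $\delta>0$ and all large $N$, no profile with entropy at most $\delta f_{l+1}(N)$ has error at most $\varepsilon$. So $R(n,\varepsilon)=\Omega(f_{l+1}(n))$.

Suppose that $\varepsilon>e_l$. Put $\eta=(\varepsilon-e_l)/3$, and take $\delta$ and $N_0$ from Proposition 5.2. For some $N\ge N_0$, there is a profile of $\Gamma^N$ with entropy at most $\delta f_{l+1}(N)$ and error at most $e_l+\eta$. For all large $n$, the proposition turns it into a profile of $\Gamma^n$ with entropy $O(f_l(n))$ and error at most $e_l+3\eta=\varepsilon$.

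For the default target, we also have $R(n,\varepsilon)=O(n)=O(f_r(n))$. The upper and lower bounds on $R(n,\varepsilon)+1$ therefore match whenever $\varepsilon$ is not a threshold. ∎
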